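\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{{\bf d}}

\title{Non-uniqueness in the inverse problem for the Schr\"odinger equation with smooth time-dependent potentials.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Dirichlet-to-Neumann operator on the whole boundary need not determine a smooth, real, compactly supported time-dependent potential in the Schr\"odinger equation. The examples are on a half-cylinder of any dimension $n\geq 2$, with a time-independent metric arbitrarily close to the flat one. Moreover, a small smooth time-dependent potential can hide, exactly, a static electric potential and an arbitrary Aharonov-Bohm flux lying behind it.
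\end{abstract}

\section{Introduction.}

Let $\T=\R/2\pi\Z$ and let $\Omega=[-1,\infty)\times\T^{n-1}$, $n\geq 2$, be a half-cylinder with coordinates $(r,\theta,y)$, $y\in\T^{n-2}$. We give it the metric
\begin{equation}\label{metric}
g=dr^2+b(r)^{-1}d\theta^2+dy^2,
\end{equation}
where $b$ is smooth and positive, $b=1$ for $r\leq 0$, and $b$ is constant for $r\geq 1$. Consider the Schr\"odinger equation
\begin{equation}\label{schr}
i\partial_tu=(d-iA)^*(d-iA)u+Vu\quad\mbox{in }(0,T)\times\Omega,
\end{equation}
with $u(t)\in L^2(\Omega)$ and
\begin{equation}\label{ibc}
u|_{t=0}=0,\qquad u|_{(0,T)\times\partial\Omega}=f.
\end{equation}
Here $f$ is smooth and vanishes near $t=0$. The potentials will be smooth, bounded and zero near $\partial\Omega$, and the one-form $A$ will be real and independent of $t$. The Dirichlet-to-Neumann (D-to-N) operator is
\[
\Lambda_{A,V}f=\partial_ru|_{(0,T)\times\partial\Omega}.
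\]

Eskin [E] studied the recovery of smooth time-dependent potentials from the D-to-N operator in Euclidean domains with obstacles. His uniqueness theorems need convexity of the obstacles and conditions on the rays. For time-independent coefficients no geometric conditions are needed, because the problem reduces to a hyperbolic one and the boundary control method applies. It is pointed out in [E] that this reduction is lost when the potentials depend on $t$. One may ask whether only the method is lost. The speed of propagation in (\ref{schr}) is infinite, so causality conceals no part of $\Omega$. We show that uniqueness itself fails.

\begin{theorem}\label{T1}
Let $n\geq2$ and $T>0$. There exist a metric (\ref{metric}), with $b$ arbitrarily close to $1$ in $C^\infty$, and real potentials $V_1\neq V_2$ in $C_0^\infty(\R\times\operatorname{int}\Omega)$ such that $\Lambda_{0,V_1}=\Lambda_{0,V_2}$.
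\end{theorem}

The next theorem says that the hidden part of the potentials can be prescribed. A function on $\R$ is of Gevrey class $s$ if its $j$-th derivative is bounded by $C^{j+1}j!^s$ for all $j$. We call $(a,q)$ an {\it admissible pair} if $a,q$ are real functions of Gevrey class $2$, $a(0)=0$, and $a',q$ are supported in $[0,1]$. For $0<\tau\leq1$ and $R\geq2$ put
\begin{equation}\label{hidden}
a_*(r)=\tau a(r-R),\qquad q_*(r)=\tau q(r-R),\qquad A_*=a_*\,d\theta.
\end{equation}

\begin{theorem}\label{T2}
Let $n\geq 2$ and $T>0$. There exist a metric (\ref{metric}) and a real potential $V_0$ with the following property. For every admissible pair there is $\e>0$ such that, whenever $\tau/R<\e$,

a) there is a real potential $W_1$ with $\Lambda_{A_*,\,q_*+W_1}=\Lambda_{0,V_0}$;

b) there is a complex potential $W_2$ with $\Lambda_{A_*,\,q_*+W_2}=\Lambda_{0,0}$.

\noindent
The functions $V_0,W_1,W_2$ are smooth, have compact support, and vanish outside $0\leq r\leq1$. Together with $b-1$ they can be taken in any prescribed $C^\infty$ neighborhood of zero.
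\end{theorem}

Thus weak potentials can be hidden at a fixed distance, and potentials of any size at a large distance. Theorem \ref{T1} follows from part a) with $a=0$, $q\neq0$.

After [E], uniqueness and stability for time-dependent potentials were obtained in Euclidean domains [KS], on simple manifolds [KT] and, for scattering data, for a class of non-trapping metrics [J]. For the boundary control method see [B], [KKL], and see [IKL] for manifolds with cylindrical ends. For stationary equations with smooth coefficients, uniqueness on arbitrary compact manifolds of dimension at least three was recently announced in [O], [CJLT]. Earlier counterexamples concern singular potentials [GLU], stationary equations with an unknown metric [DEHKN], or wave equations [OS]. We know of none for (\ref{schr}) with smooth coefficients and full boundary data.

The closest earlier phenomenon is the failure of local unique continuation for the Schr\"odinger equation with a smooth complex potential, due to Lascar and Zuily [LZ]. It does not occur for potentials of Gevrey class 2 in $t$ [FLL]. Such examples produce one special solution, whereas here all solutions must be matched at once. As is usual in counterexamples to unique continuation, we use layers accumulating at a hypersurface. Cancelling an error by the quadratic effect of a fast oscillation goes back to Nash [N]. The suppression of scattering by a one-sided spatial spectrum, which motivates Lemma \ref{profiles}, is known in optics [HAL].

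The idea of the proof is as follows. The function $b$ is a descending staircase whose flat parts accumulate at $r=0$, with a very shallow well on each flat part. An oscillating potential $X$ records the incoming wave in states of large angular momentum. These states stay in the well, and the neighboring step screens them from the boundary. A second potential $Y$ later re-emits them so as to cancel the difference between the waves reflected by the two systems. The new error is much smaller. The main difficulty is to keep its frequency far below that of $X$ and $Y$, which is what makes the limit smooth.

In \S2 we define the metric and collect the basic estimates. In \S3 we show that a layer does not reflect high frequencies. In \S4 we construct $X$ and $Y$, and in \S5 we finish the proofs. The magnetic flux is discussed in \S6.

\section{The metric and the forward problem.}

It is enough to take $n=2$. Indeed, our coefficients do not depend on $y$, so on the Fourier mode $e^{i\eta\cdot y}$ the remaining variables contribute only the factor $e^{-i|\eta|^2t}$.

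Let $k_0$ be a large integer. For $k\geq k_0-1$ put
\begin{gather*}
c_k=2^{-k},\quad \e_k=2^{-k^2},\quad \lambda_k=2^{k^3},\quad N_k=2^{k^5},\quad \kappa_k=N_k\lambda_k^3,\\
K_k=\lceil 2^{k^{13/2}}\rceil,\quad \delta_k=2^{-k^7/20},\quad \ell_k=2k^4,\quad M_k=k^6 .
\end{gather*}
We omit the index $k$ when it is fixed. Until \S5, $C$ and $\gamma$ are positive constants independent of $k$, $k_0$, $a_*$ and $q_*$. For any fixed $C,\gamma$ and large $k$,
\begin{equation}\label{scales}
\begin{gathered}
N\lambda^C\leq N_{k+1}\leq N^2/\lambda_{k+1},\qquad (CM\ell^2)^\ell\leq N/2,\\
C^MN^C\leq K^\gamma,\qquad K^C\leq\delta^{-\gamma},\qquad N^C2^{-M}\delta\leq\delta_{k+1},\\
\lambda^{-\ell}+N^{C\ell}e^{-\gamma\lambda^{1/4}}\leq\delta^2 .
\end{gathered}
\end{equation}
We write $\hat\phi(\xi)=\int e^{i\xi x}\phi(x)dx$. If $\phi$ has compact support and is of Gevrey class $s$, integration by parts gives, for all complex $\xi$,
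\begin{equation}\label{PW}
|\hat\phi(\xi)|\leq Ce^{-\gamma|\xi|^{1/s}}\max_{x\in\operatorname{supp}\phi}|e^{i\xi x}|.
\end{equation}

Fix nondecreasing functions $\sigma,\vartheta$ of Gevrey class 2. We require $\sigma=0$ for $x\leq0$, $\sigma=e^{-1/x}$ for $0<x\leq\frac12$, and $\sigma=1$ for $x\geq1$. We require $\vartheta$ to be odd and equal to $1$ for $x\geq\frac14$. Let $h>0$ solve $h'=-\vartheta h$, with $h=e^{-|x|}$ for $|x|\geq\frac14$, and put $\omega=1-\vartheta^2+\vartheta'$. Then $\omega\geq0$ is supported in $[-\frac14,\frac14]$ and
\[
-h''+(1-\omega)h=0.
\]
Zero is the only eigenvalue of $-\partial_x^2+1-\omega$. Indeed, a second eigenfunction $v$ would be odd, with eigenvalue less than 1. This is impossible because $|v(x)|^2\leq x\int_0^\infty|v'|^2$ for $x>0$, and $\int_0^\infty x\omega\,dx<1$.

Put $x=x_k=\kappa_k(r-c_k)+3M_k$ and define
\[
b(r)=1-\sum_{k\geq k_0-1}\e_k\,\sigma(8r/c_k-5)-\sum_{k\geq k_0}K_k^{-2}\kappa_k^2\,\omega(x_k).
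\]
We call the terms of the two sums steps and wells. Both series converge in $C^\infty$, and they tend to zero as $k_0\to\infty$. For $k\geq k_0$ we have
\begin{equation}\label{plateau}
b=b_k-K^{-2}\kappa^2\omega(x)\quad\mbox{on }[\tfrac34c_k,\tfrac54c_k],\qquad b_k=1-\sum_{j\geq k}\e_j .
\end{equation}
For $r\geq1$ we have $b=b_{k_0-1}$.

Replacing $u$ by $b^{1/4}u$ does not change the D-to-N operator. It brings (\ref{schr}) to the form $Lu=0$, where
\begin{equation}\label{L}
L=-i\partial_t-\partial_r^2+b(-i\partial_\theta-a_*)^2+U+q_*+W,\qquad U=b^{1/4}(b^{-1/4})''.
\end{equation}
We call $L$ a {\it system} if $a_*,q_*$ are as in (\ref{hidden}), possibly zero, and $W(t,r,\theta)$ is smooth with $\|W\|_{C^{40}}\leq\gamma_0$. Here $\gamma_0$ is a small absolute constant. The superscript $0$ refers to the system with $a_*=q_*=W=0$.

Let $\HH=L^2(\R\times\T;e^{-2t}dt\,d\theta)$. Its elements are superpositions of the modes $e^{-izt+im\theta}$, where $z=E+i$, $E\in\R$, $m\in\Z$. Functions of $(E,m)$ act on $\HH$ as multipliers. Put
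\[
\rho=(|z|+m^2)^{1/2},\qquad p=p_k=(z-b_km^2)^{1/2},\quad \Re p>0 .
\]
Then $1\leq|p|\leq\rho$ and $2\,\Re p\,\Im p=1$. Let $\HH^s$ have the norm $\|f\|_s=\|\rho^sf\|$, and let $\Pi_\mu$ be the projection on the modes with $\rho<\mu$. An operator is {\it causal} if, for every $t_0$, it preserves the property of vanishing for $t<t_0$.

Let $-1\leq c\leq1$ and consider $L$ on $r>c$ with the Dirichlet condition at $c$. If $W=0$, then $L$ acts on each mode as a self-adjoint operator minus $i$. So its inverse $G$ has norm at most 1 in every $L^2((c,\infty);\HH^s)$, and it is causal by Duhamel's formula. By the Neumann series, every system has a causal inverse $G$ of norm at most 2 for $|s|\leq40$.

Let $u=\PP f$ be the square integrable solution of $Lu=0$, $u(c)=f$, and put $\Lambda(c)f=u_r(c)$. Explicitly, $u=\eta f-GL(\eta f)$, where $\eta(r)=1$ for $r\leq1$ and $\eta(r)=0$ for $r\geq2$. Using the equation to estimate $u_{rr}$, we get
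\begin{equation}\label{apriori}
\|u\|_{L^2\HH^s}+\sup_{r\leq2}\big(\|u(r)\|_{s-2}+\|u_r(r)\|_{s-2}\big)\leq C\|f\|_{s+2},\qquad |s|\leq 38.
\end{equation}
The same holds for $u=GF$, with $C\|F\|_{L^2\HH^s}$ on the right. It also holds for $u=G(\dd_{c_1}f)$, where $\dd_{c_1}$ is the Dirac measure at $r=c_1\in(c,1]$; to see this, subtract $\min(r-c,c_1-c)\eta f$. By causality, the restriction of $\Lambda(-1)$ to $0<t<T$ is the D-to-N operator of \S1.

We use the bilinear pairings
\[
\langle f,\check f\rangle=\iint f(t,\theta)\check f(-t,-\theta)\,dt\,d\theta,\qquad [u,\check u]=\int\langle u(r),\check u(r)\rangle\,dr .
\]
The first identifies $\HH^{-s}$ with the dual of $\HH^s$, and multipliers are symmetric for it. The transpose of $L$ is therefore the system with potential $W(-t,r,-\theta)$. Let $\check u$ be its solution with boundary value $\check f$. If $Lw=F$ on $r>c$, then Green's formula gives
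\begin{equation}\label{green}
\langle w_r(c)-\Lambda(c)w(c),\check f\rangle=[F,\check u],
\end{equation}
where $F$ may contain a term $\dd_{c_1}\beta$. It also shows that the transposed system has the transposed $\Lambda(c)$.

Suppose that two systems $L,\tilde L$ coincide on $[c',c]$. Let $\tilde Lw=F$ on $r>c'$ and $w(c')=f$, with $F$ supported in $r<c$. Change $w$ on $r>c$ into the solution of $Lw=0$ with the same value at $c$. Computing the jump of the derivative, we get, with $\EE=\tilde\Lambda(c)-\Lambda(c)$,
\begin{gather}
w=\PP f+GF+G\dd_c\,\EE w(c)\quad\mbox{on }[c',c],\label{glue1}\\
\langle w_r(c')-\Lambda(c')f,\check f\rangle=[F,\check u]+\langle\EE w(c),\check u(c)\rangle .\label{glue2}
\end{gather}
Here $\PP$, $G$ and $\check u$ refer to $L$ on $r>c'$.

We need a WKB estimate with explicit dependence on the order.

\begin{lemma}\label{WKB}
There is $C_0$ with the following property. Let $d\geq1$ be an integer and let $\Theta\geq1$. Let $Q\in C^\infty[c,\infty)$ be bounded and constant near $c$, and suppose that
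\[
\Im Q=1,\qquad \Re Q\geq(C_0d\,\Theta)^2,\qquad |Q^{(j)}|\leq\Theta^j|Q|,\quad 1\leq j\leq d+1 .
\]
Then the $L^2$ solution of $u''+Qu=0$, $u(c)=1$, satisfies
\[
|u'(c)-iQ(c)^{1/2}|\leq C4^{-d}\sup|Q|^3 .
\]
\end{lemma}

{\bf Proof:} As in (\ref{apriori}), $|u'(c)|\leq C\sup|Q|^2$. So we may assume that $4^{-d}\sup|Q|\leq\frac12$. Put $y_0=iQ^{1/2}$ and $y_{j+1}=i(Q+y_j')^{1/2}$.

The value $y_j(r_0)$ depends only on the $j$-jet of $Q$ at $r_0$. To estimate it we may thus replace $Q$ by its Taylor polynomial of degree $d+1$. On the complex disc $|r-r_0|\leq1/(20\Theta)$ this polynomial differs from $Q_0=Q(r_0)$ by at most $0.06|Q_0|$. Apply Cauchy's inequality, reducing the radius by $1/(20\Theta(d+2))$ at each step, and use
\[
y_{j+1}-y_j=-(y_j-y_{j-1})'/(y_{j+1}+y_j).
\]
If $C_0$ is large, we get by induction
\[
|y_{j+1}-iQ_0^{1/2}|\leq\tfrac1{10}|Q_0|^{1/2},\qquad |y_{j+1}-y_j|\leq\tfrac1{10}4^{-j}|Q_0|^{1/2},\qquad j\leq d .
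\]
Hence $\Im y_d>0$, and $e_d=y_d'+y_d^2+Q=y_d^2-y_{d+1}^2$ satisfies $|e_d|\leq4^{-d}|Q|\leq\frac12$.

The function $w=\exp\int_c^ry_d$ solves $w''+Qw=e_dw$. We have $\Im(w'\bar w)>0$ and
\[
(\Im (w'\bar w))'=(\Im e_d-1)|w|^2\leq-\tfrac12|w|^2,
\]
so $\|w\|^2\leq2|Q(c)|^{1/2}$. Since $w-u$ vanishes at $c$ and $\Im Q=1$, we get $\|w-u\|\leq\|e_dw\|$. The equation then gives $|(w-u)'(c)|\leq C\sup|Q|\,\|e_dw\|$. Finally, $w'(c)=iQ(c)^{1/2}$. \qed

\begin{lemma}\label{static}
For $k\geq k_0$ and all $(E,m)$,
\[
|\Lambda^0(c_k)-ip|\leq C\rho^6\exp(-\gamma(\Re p/N)^{1/4}).
\]
\end{lemma}

{\bf Proof:} Let $d$ be the integer part of $\gamma(\Re p/N)^{1/4}$, with $\gamma$ small. If $d=0$ or $m^2>e^d$, the claim follows from (\ref{apriori}). Assume the contrary. We have
\[
|\sigma^{(j)}(x)|\leq(Cd^3)^j(\sigma(x)+e^{-d}),\qquad 1\leq j\leq d+1.
\]
For $x\geq\frac12$ this is the Gevrey estimate. For $x<\frac12$ it follows from Cauchy's inequality for $e^{-1/x}$, on the disc of radius $x^2/2$ if $x\geq1/(4d)$, and of radius $x/2$ otherwise.

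On $r\geq c_k$ we have $b\leq b_k$, and beyond the first step $b_k-b\geq\e_{k-1}$. Since $N_k\geq\kappa_{k-1}/\e_{k-1}$, we get on this half-line
\[
|b^{(j)}|\leq(CNd^3)^j(b_k-b+e^{-d}),\qquad |U^{(j)}|\leq(CNd^3)^j,\qquad |U|\leq1 .
\]
For $U$ we used that, in the rescaled variable of each step or well, it is a small multiple of a function from a bounded set in Gevrey class 2.

The function $Q=z-bm^2-U$ satisfies $\Re Q\geq\frac12(\Re p)^2+m^2(b_k-b)$ and $|Q|\leq2\rho^2$. So Lemma \ref{WKB} applies with $\Theta=CNd^3$. \qed

\section{Reflection of high frequencies.}

In this section and the next, $c=c_k$ and $c'=c_{k+1}$. We say that a system is {\it of class $k$} if $W=0$ for $r\leq\frac54c_k$, $\|W\|_{C^{40}}\leq\gamma_0(1-2^{-k})$, and the operator $S=\Lambda(c_k)-\Lambda^0(c_k)$ satisfies
\begin{equation}\label{H}
\|S-\Pi_\mu S\Pi_\mu\|\leq e^{-(\mu/N_k)^{1/4}},\qquad\mu\geq N_k .
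\end{equation}
Operator norms without subscripts are taken in $\HH$. A {\it $k$-layer} is a smooth function $Z$ supported in $1\leq x\leq2M$ such that $\|Z\|_{C^{40}}\leq\gamma_02^{-k-1}$ and
\begin{equation}\label{layer}
Z=\int e^{i\xi x}Z_\xi(t,\theta)\,d\xi,\qquad \sup|Z_\xi|\leq\tfrac1{10}e^{-|\xi|^{1/2}} .
\end{equation}
Both notions are invariant under transposition.

\begin{prop}\label{high}
If $L$ is of class $k$ and $Z$ is a $k$-layer, then $L+Z$ is of class $k+1$.
\end{prop}

Call a mode {\it closed} if $E-b_km^2\leq\e_k\rho^2/8$, and {\it open} otherwise. Closed modes decay before they reach the layer:

\begin{lemma}\label{closed}
Let $k\geq k_0-1$, $\mu\geq2$, and let $f$ consist of closed modes with $\mu\leq\rho<2\mu$. For any system with $W=0$ on $[c',\frac54c']$,
\[
\|(\Lambda(c')-ip_{k+1})f\|_{-2}\leq C\lambda\mu\,e^{-\mu/\lambda}\|f\| .
\]
\end{lemma}

{\bf Proof:} We have $\Re (p_{k+1}^2)=E-b_km^2-\e_km^2\leq-\e_k\rho^2/8$. This is clear if $m^2\geq\rho^2/4$. Otherwise $|E|\geq\rho^2/2$, and $E<0$ because the mode is closed. Thus $\Im p_{k+1}\geq(\e_k/8)^{1/2}\mu$. Now apply (\ref{green}) to $\eta(r)e^{ip_{k+1}(r-c')}f$, where $\eta$ decreases from 1 to 0 on $[\frac98c',\frac54c']$. \qed

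\medskip
{\bf Proof of Proposition \ref{high}:} Let $S'$ be the difference between the operators $\Lambda(c')$ of $L+Z$ and of $L^0$. For $\mu\geq N_{k+1}$ put
\[
p_0=\mu/\lambda,\qquad y=p_0/\kappa\geq\lambda\mu/N_{k+1}.
\]
Call a quantity {\it small} if it is at most $\mu^Ce^{-\gamma y^{1/4}}$.

It is enough to prove that $\|S'f\|_{-10}$ is small when $\|f\|\leq1$ and $f$ consists of modes with $\mu\leq\rho<2\mu$. Indeed, this and the same statement for the transposed system show that $\|\Pi_{2\mu}S'\Pi_{2\mu}-\Pi_\mu S'\Pi_\mu\|$ is small. Summing over $\mu,2\mu,4\mu,\dots$ gives (\ref{H}) for $k+1$, because $\lambda^{1/4}/\log N_{k+1}\to\infty$.

By Lemma \ref{closed}, applied to both systems, we may assume that the modes of $f$ are open. Then $\Re p\geq p_0$ and $\Im p\leq1$ on them. Let $u^0=\PP^0f$ on $r>c'$ and $\alpha=u^0(c)$, so that $\|\alpha\|\leq\mu^C$. On the interval $\frac14\leq x\leq3M$, which ends at $r=c$, we have $L=L^0=-\partial_r^2-p^2$. By Lemma \ref{static}, $u^0-e^{ip(r-c)}\alpha$ and its $r$-derivative are small there.

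We first solve the scattering problem for $Z$ on the whole $r$-line. The operator $\mathcal R=(-\partial_r^2-p^2)^{-1}$ has norm at most 1 in $L^2(\R;\HH)$ and commutes with $D_r=-i\partial_r$. Let $\phi=\sigma(2x-1)\sigma(2M+1-x)$, so that $\phi Z=Z$. Put
\[
F_0=\phi\,e^{ip(r-c)}\alpha,\qquad F=-\sum_{j\geq1}(-Z\mathcal R)^{j-1}ZF_0,\qquad v=\mathcal RF .
\]
The series converges because $|Z|\leq\frac25$. We have $\|F\|\leq\mu^C$, $F=\phi F$, and
\[
(-\partial_r^2-p^2+Z)v=-Ze^{ip(r-c)}\alpha .
\]

The spectral part of $F$ with $D_r<p_0/2$ is small. To see this, note that the part of $F_0$ with $D_r<3p_0/4$ is small by (\ref{PW}). The sum of the terms with $j>y^{1/2}/4$ is small. In the other terms we may restrict the integral (\ref{layer}) to $|\xi|\leq y^{1/2}$, with a small error. Each factor $Z$ then lowers the spectrum of $D_r$ by at most $\kappa y^{1/2}$, and all of them together by at most $p_0/4$.

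On each mode,
\[
v(r)=\frac i{2p}\int e^{ip|r-r'|}\phi(r')F(r')\,dr' .
\]
Expand $F$ in the exponentials $e^{i\xi r'}$ and apply (\ref{PW}) to $\phi$, noting that $|e^{ip|r-r'|}|\leq1$. If $x\leq\frac12$, the frequency in the integral is $\xi+p$, whose real part is at least $p_0/2$ when $\xi\geq p_0/2$. Hence $v$ and $v_r=-ipv$ are small for $x\leq\frac12$. If $r=c$, the frequency is $\xi-p$. Hence the part of $v(c)$ with $\Re p<p_0/4$ is small. Also $\|v(c)\|\leq\mu^C$ and $v_r(c)=ipv(c)$.

Put $w=u^0+\sigma(4x-1)v$ on $[c',c]$, and continue $w$ to $r>c$ as the solution of $Lw=0$ with the same value at $c$. Then $w(c')=f$ and $w_r(c')=\Lambda^0(c')f$. Moreover, $(L+Z)w=F_1-\dd_c\beta$, where $F_1$ is small in $L^2\HH$ and
\[
\beta=(S+\Lambda^0(c)-ip)w(c)-(\Lambda^0(c)-ip)\alpha .
\]
Up to a small error, $w(c)$ consists of modes with $\rho\geq\Re p\geq p_0/4$. So $\|\beta\|_{-6}$ is small by (\ref{H}) and Lemma \ref{static}. By (\ref{green}) and (\ref{apriori}), $\|S'f\|_{-10}$ is small. \qed

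\section{Cancellation of the reflected wave.}

Put
\[
\zeta_k(t)=\sigma\big(2+(t+1)/c_{k+1}\big)\,\sigma\big(2+(T+1-t)/c_{k+1}\big).
\]
Then $\zeta_k=1$ on the support of $\zeta_{k+1}$, and in particular on $[-1,T+1]$. For two systems $L,\tilde L$ of class $k$ write
\[
\EE=\tilde\Lambda(c_k)-\Lambda(c_k),\qquad \EE^\circ=\zeta_k\EE\zeta_k .
\]
We say that $L,\tilde L$ are {\it $k$-close} if $\|\EE^\circ\|\leq\delta_k$.

\begin{prop}\label{step}
Let $L,\tilde L$ be $k$-close systems of class $k$. There are smooth functions $X,Y$ supported in $-3\leq t\leq T+3$, with $X$ independent of $L$ and $\tilde L$, such that
\begin{equation}\label{size}
\|X\|_{C^j}+\|Y\|_{C^j}\leq C_j\delta^{2/5}K^{2j+1},\qquad j\leq k,
\end{equation}
and the following holds. For each of the choices
\[
\mbox{a) }\ Z=2\Re X,\ \ \tilde Z=2\Re(X+Y);\qquad\quad \mbox{b) }\ Z=0,\ \ \tilde Z=X+Y,
\]
$Z$ and $\tilde Z$ are $k$-layers, and $L+Z$, $\tilde L+\tilde Z$ are $(k+1)$-close.
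\end{prop}

The proof occupies this section. We begin with the regularity of $\EE^\circ$. By (\ref{PW}), $\|(1-\Pi_\mu)\zeta_k\Pi_{\mu/2}\|\leq C\lambda e^{-\mu/\lambda}$. With (\ref{H}) and (\ref{apriori}) this gives
\[
\|\EE^\circ-\Pi_\mu\EE^\circ\Pi_\mu\|\leq Ce^{-(\mu/2N)^{1/4}},\qquad\mu\geq2N .
\]
So $\EE^\circ$ has a smooth kernel. Summing over $\mu=2^jN\lambda$ and using (\ref{scales}), we get
\begin{equation}\label{band}
\|B-\Pi_{N\lambda}B\Pi_{N\lambda}\|_{\HH^{-2\ell}\to\HH^{2\ell}}\leq\delta^2\qquad\mbox{for }B=S\mbox{ and }B=\EE^\circ .
\end{equation}
So far we have used only that the systems are of class $k$. Since they are also $k$-close,
\begin{equation}\label{tame}
\|\EE^\circ\|_{\HH^{-s}\to\HH^{s'}}\leq2\delta(N\lambda)^{s+s'},\qquad0\leq s,s'\leq2\ell .
\end{equation}

Next we choose the radial profiles of $X$ and $Y$. Property (\ref{chi3}) below will prevent $X$ from exciting anything but the bound state of the well.

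\begin{lemma}\label{profiles}
For $\nu=1$ and $\nu=M$ there is a smooth function $\chi_\nu$ supported in $[\nu,2\nu]$ such that
\begin{gather}
|\hat\chi_\nu(\xi)|\leq NC^\nu e^{-|\xi|^{1/2}},\qquad\xi\in\R,\label{chi1}\\
\int\chi_\nu(x)e^{-x}P(x)\,dx=P(3M)\quad\mbox{for polynomials $P$ of degree}<\ell,\label{chi2}\\
|\hat\chi_M(\xi)|\leq N2^{-M}\quad\mbox{for complex $\xi$ with }\operatorname{dist}(\xi,[0,\infty))\leq\gamma .\label{chi3}
\end{gather}
\end{lemma}

{\bf Proof:} Fix $\phi_0\geq0$ of Gevrey class $3/2$, supported in $[1,2]$, with integral 1. For a large constant $C_1$ put
\[
\Phi(\xi)=\frac{\hat\phi_0(\xi)\cos(C_1\sqrt\xi)}{\hat\phi_0(i)\cos(C_1\sqrt i)} .
\]
This entire function satisfies the same estimate (\ref{PW}) as $\hat\phi_0$, with other constants. We have $\Phi(i)=1$, and $|\Phi|\leq\frac14$ on $[0,\infty)$ if $C_1$ is large. Hence $|\Phi|\leq\frac12$ in a $\gamma$-neighborhood of $[0,\infty)$.

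Let $\pi_\nu(w)$ be the Taylor polynomial of degree $\ell-1$ of $e^{3iMw}\Phi(i+w)^{-\nu}$ at $w=0$. Define
\[
\hat\chi_\nu(\xi)=\pi_\nu(\xi-i)\Phi(\xi)^\nu .
\]
The Paley-Wiener theorem gives the support of $\chi_\nu$. The relation $\hat\chi_\nu(i+w)e^{-3iMw}=1+O(w^\ell)$ is (\ref{chi2}).

The function we expanded is bounded by 2 for $|w|\leq\gamma/M$, so $|\pi_\nu(\xi-i)|\leq(CM(1+|\xi|))^\ell$. For $|\Im\xi|\leq1$ it follows that
\[
|\pi_\nu(\xi-i)\Phi(\xi)|\leq(CM\ell^2)^\ell e^{-|\xi|^{1/2}}\leq\tfrac12Ne^{-|\xi|^{1/2}} .
\]
Multiplying by $|\Phi|^{\nu-1}$ gives (\ref{chi1}) and (\ref{chi3}). \qed

\medskip
Put $I_\nu u=\int\chi_\nu(x)h(x)u\,dx$. If $u_{rr}=-p^2u$ for $\frac14\leq x\leq3M$, then (\ref{chi2}) and Taylor's formula give
\begin{equation}\label{extrap}
\|I_\nu u-u(c)\|_{-\ell}\leq NC^\nu(3M/\kappa)^\ell\sup_{1\leq x\leq3M}\|u(r)\| .
\end{equation}
For the time profile of $X$ let $\Delta=(N\lambda^2)^{-2}$ and
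\[
\varphi(t)=\sum_{j=1}^\ell(-1)^{j-1}\binom\ell j\frac1{j\Delta}\,\phi_0\Big(\frac t{j\Delta}\Big).
\]
It is supported in $[\Delta,2\ell\Delta]$, and $1-\hat\varphi(z)=\int\phi_0(s)(1-e^{i\Delta zs})^\ell ds$. Hence
\begin{equation}\label{phi}
|1-\hat\varphi(z)|\leq(2\Delta|z|)^\ell,\qquad |\hat\varphi(w)|\leq C2^\ell e^{-(\Delta|w|)^{1/2}},\quad|\Im w|\leq1 .
\end{equation}

{\bf Definition of $X$ and $Y$.} Let $\Pi'$ and $\Pi''$ be the projections on $|m|\leq N^2$ and $|m|\leq N\lambda$. For $f=\sum f_m(t)e^{im\theta}$ write
\[
\Pi''\EE^\circ\Pi''f=\sum_{|m|\leq N\lambda}\int e_m(t,\theta;t')f_m(t')\,dt' .
\]
The kernels $e_m$ are smooth, and they vanish for $t\leq t'$ by causality. By (\ref{tame}) and Sobolev's inequality, their derivatives of order $j\leq k$ are bounded by $\delta N^C(N\lambda)^{2j}$.

Let $\Delta'=K^{-1/4}$. Enumerate as $(m_j,t_j)$, $j=1,2,\dots$, all pairs with $|m_j|\leq N\lambda$ and $t_j\in\Delta'\Z\cap[-2,T+2]$. Put
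\[
K^{(j)}=K+10jN^2,\qquad E_j=b_k(K^{(j)})^2-\kappa^2,\qquad \Theta_j=K^{(j)}\theta-E_jt .
\]
Then $K\leq K^{(j)}\leq K+K^{1/2}$. With $\|h\|$ the norm in $L^2(dx)$, define
\begin{align*}
X_j&=\chi_M(x)\,\varphi(t_j-t)\,e^{-im_j\theta}e^{i\Theta_j},& X&=\delta^{2/5}\sum X_j,\\
Y_j&=i\kappa\|h\|^2\Delta'\,\chi_1(x)\,e_{m_j}(t,\theta;t_j)\,e^{-i\Theta_j},& Y&=\delta^{-2/5}\sum Y_j .
\end{align*}
There are at most $N^2/\Delta'$ indices, so
\begin{equation}\label{sumY}
\sum\sup|Y_j|\leq\delta N^C .
\end{equation}
From (\ref{chi1}) and (\ref{scales}) we get (\ref{size}), and we see that $Z,\tilde Z$ are $k$-layers. By Proposition \ref{high}, the new systems are of class $k+1$.

Let $\EE'$ be the difference of their operators $\Lambda(c')$. Let $[t_-,t_+]$ be the support of $\zeta_{k+1}$. By (\ref{band}) for $k+1$, and by (\ref{scales}), it remains to prove that
\begin{equation}\label{goal}
|\langle\EE'f,\check f\rangle|\leq N^C2^{-M}\delta
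\end{equation}
when $f(t,\theta)$ and $\check f(-t,\theta)$ are supported in $t_-\leq t\leq t_+$ and
\[
f=\Pi'f,\qquad \check f=\Pi'\check f,\qquad \|f\|_{40}+\|\check f\|_{40}\leq N^C .
\]
From now on $\PP$ and $G$ refer to $L$ on $r>c'$. We put $u=\PP f=\sum u_m(t,r)e^{im\theta}$, and $\check u$ is the solution of the transposed problem with boundary value $\check f$.

The following lemma shows that $X_j$ stores one sample of $u$ in the well.

\begin{lemma}\label{storage}
Let $F=\chi_M(x)\varphi(t_j-t)u_{m_j}(t,r)$. On the set $t\geq t_j$, $0\leq x\leq3M$,
\[
G^0(e^{i\Theta_j}F)=ie^{i\Theta_j}\|h\|^{-2}h(x)\,(\varphi*I_Mu_{m_j})(t_j)+O(N^C2^{-M})\quad\mbox{in }L^2\HH .
\]
\end{lemma}

{\bf Proof:} Put
\[
\tilde F(z',\xi)=\iint e^{iz't+i\xi(r-c)}F\,dt\,dr .
\]
We first show that
\begin{equation}\label{overlap}
|\tilde F(z',\xi)|\leq\frac{N^C2^{-M}}{1+|z'|^2}\quad\mbox{if }z'=\kappa^2+\xi^2,\ \ 0\leq\Im z'\leq1,\ \ |\Im\xi|\leq\lambda .
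\end{equation}
Write $u_{m_j}=\int v(E,r)e^{-izt}dE$. Then
\[
|\tilde F(z',\xi)|\leq C\int|\hat\varphi(z-z')|\,\Big|\int\chi_M(x)v(E,r)e^{i\xi(r-c)}dr\Big|\,dE .
\]
In the estimates below, the factor $(1+|z'|^2)^{-1}$ comes from the decay of $\hat\varphi$ and from $\|u(r)\|_{30}\leq N^C$. Since $\Delta\kappa^2=\lambda^2$, (\ref{phi}) shows that the region $|E-\Re z'|>\kappa^2/2$ contributes at most $C^MN^Ce^{-\gamma\lambda}(1+|z'|^2)^{-1}$.

In the remaining region, $m_j^2\leq\kappa^2\lambda^{-4}$ implies
\begin{equation}\label{onesided}
(\Re p)^2\geq E-m_j^2\geq(\Re\xi)^2+\kappa^2/4 .
\end{equation}
On the support of $\chi_M$,
\[
u=e^{ip(r-c)}u(c)+p^{-1}\sin(p(r-c))\,\beta,\qquad\beta=(S+\Lambda^0(c)-ip)u(c).
\]
By (\ref{band}) and Lemma \ref{static}, the part of $\beta$ with $\Re p\geq\kappa/2$ has norm at most $\delta$ in $\HH^4$. The first term of $u$ produces the factor $\hat\chi_M((p+\xi)/\kappa)$. By (\ref{onesided}), its argument has positive real part, and its imaginary part is at most $(\lambda+1)/\kappa$ in modulus. So (\ref{chi3}) applies, and (\ref{overlap}) follows.

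Let $H_*=-\partial_r^2+\kappa^2(1-\omega(x))$ on the whole line, and let
\[
\Psi(t)=i\int_{-\infty}^te^{-i(t-s)H_*}F(s)\,ds
\]
be the causal solution of $(-i\partial_t+H_*)\Psi=F$. In $L^2\HH$ we have $\|\Psi\|\leq\|F\|\leq C^MN^C$. Let $\eta(r)$ be a cutoff equal to 1 for $|r-c|\leq c/8$ and to 0 for $|r-c|\geq c/4$. We claim that
\begin{equation}\label{local}
\|\eta''\Psi+2\eta'\Psi_r\|\leq N^C2^{-M}.
\end{equation}

Take the Laplace transform in $t$ at $\Im z'=1$, and choose $\xi$ with $\xi^2=z'-\kappa^2$, $\Im\xi>0$. On each of the half-lines $|r-c|\geq c/16$, the transform $\Psi(z',r)$ is a multiple of $e^{i\xi|r-c|}$. If $\Im\xi>\lambda$, its norm on $\operatorname{supp}\eta'$ is therefore at most $e^{-c\lambda/16}\|F(z',\cdot)\|$. If $\Im\xi\leq\lambda$, compare it with
\[
\Psi_0=\frac i{2\xi}\int e^{i\xi|r-r'|}F(z',r')\,dr' .
\]
Outside the interval $M<x<2M$ we have $|\Psi_0|\leq C\max_\pm|\tilde F(z',\pm\xi)|$. Also $\|\Psi(z',\cdot)-\Psi_0\|\leq\|\kappa^2\omega\Psi_0\|$, and $\omega$ is supported outside that interval. On $\operatorname{supp}\eta'$ the derivative in $r$ costs the factor $|\xi|\leq\kappa+|z'|^{1/2}$. So (\ref{local}) follows from (\ref{overlap}) and Plancherel's theorem.

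On the support of $\eta$, (\ref{plateau}) gives
\[
b(K^{(j)})^2-E_j+U=\kappa^2(1-\omega)+O(\kappa^4K^{-1/2}).
\]
Hence $L^0(e^{i\Theta_j}\eta\Psi)=e^{i\Theta_j}F+O(N^C2^{-M})$, and therefore
\[
G^0(e^{i\Theta_j}F)=e^{i\Theta_j}\eta\Psi+O(N^C2^{-M}).
\]

For $t\geq t_j$ we have $\Psi(t)=ie^{-itH_*}\Psi_+$, where $\Psi_+=\int e^{isH_*}F(s)ds$. The only eigenfunction of $H_*$ is $h$, with eigenvalue 0. The projection on it gives the term stated in the lemma.

By the eigenfunction expansion on the line (see [DT]), the continuous part of $\Psi_+$ has squared norm $(2\pi)^{-1}\int_\R|(\Psi_+,\psi_\xi)|^2d\xi$. Here $H_*\psi_\xi=(\kappa^2+\xi^2)\psi_\xi$. To the right of the well, $\psi_\xi$ is a combination of $e^{\pm i\xi r}$ with coefficients of modulus at most 1. Thus
\[
|(\Psi_+,\psi_\xi)|\leq\sum_\pm|\tilde F(\kappa^2+\xi^2,\pm\xi)|,
\]
and the continuous part is $O(N^C2^{-M})$ by (\ref{overlap}). \qed

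\medskip
{\bf End of the proof of Proposition \ref{step}:} Let $w$ solve $(\tilde L+\tilde Z)w=0$, $w(c')=f$. Apply (\ref{glue1}) and (\ref{glue2}) with $F=-\tilde Zw$, and substitute the first formula repeatedly into the second.

We have $w=0$ for $t<t_-$, and a pairing with $\check u$ involves only $t\leq t_+$. Since all the operators are causal, we may replace $\EE$ by $\EE^\circ$ in this computation. By (\ref{apriori}), (\ref{size}) and (\ref{tame}),
\begin{multline*}
\langle w_r(c')-\Lambda(c')f,\check f\rangle=-[\tilde Zu,\check u]+[\tilde ZG\tilde Zu,\check u]\\
+\langle\EE^\circ u(c),\check u(c)\rangle+O(\delta^{6/5}K^C).
\end{multline*}
The same formula holds for $L+Z$, with $Z$ in place of $\tilde Z$ and without $\EE^\circ$. The difference of the two is $\langle\EE'f,\check f\rangle$. The terms quadratic in $Y,\bar Y$ are $O(\delta^{6/5}N^C)$ by (\ref{sumY}). In case a) the terms containing only $X,\bar X$ cancel.

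We simplify the remaining square brackets. Apply (\ref{glue1}) to the pair $L^0,L$. Since $G^0$ commutes with $\Pi'$, (\ref{band}) shows that
\[
(1-\Pi')u,\qquad(1-\Pi')\check u,\qquad(1-\Pi')(G-G^0)
\]
are $O(\delta^2N^C)$ on $[c',c]$, the last one acting on sources in that interval. The angular frequencies of $X_j$ and $Y_j$ lie within $N^2$ of $K^{(j)}$ and $-K^{(j)}$ respectively. So we may replace $u,\check u$ by $\Pi'u,\Pi'\check u$, and then $G$ by $G^0$.

After this, orthogonality in $\theta$ removes all the linear terms. It also removes all the quadratic terms except those containing
\[
Y_jG^0X_j,\qquad \bar Y_jG^0\bar X_j,\qquad X_jG^0Y_j,\qquad \bar X_jG^0\bar Y_j .
\]
The conjugated terms occur only in case a). The last two operators vanish by causality, because $X_j$ is supported in $t<t_j$ and $Y_j$ in $t\geq t_j$.

Each angular component of $X_j\Pi'u$ or $\bar X_j\Pi'u$ has the form $F=e^{i(m'\theta\mp E_jt)}F_0(t,r)$, and
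\[
L^0F=\Xi F+e^{i(m'\theta\mp E_jt)}(-i\partial_t-\partial_r^2)F_0,\qquad\Xi=b_km'^2\mp E_j .
\]
We have $|\Xi|\geq K/2$, except for the component $m'=K^{(j)}$ of $X_j\Pi'u$. Applying $G^0$, we get $\|G^0F\|\leq C^MN^C/K$ for all the other components. The exceptional component is the one in Lemma \ref{storage}. Using that lemma, (\ref{sumY}) and $dr=dx/\kappa$, we arrive at
\begin{multline*}
\langle\EE'f,\check f\rangle=\langle\EE^\circ u(c),\check u(c)\rangle\\
-\Delta'\sum_j\langle e_{m_j}(\cdot\,;t_j),I_1\check u\rangle\,(\varphi*I_Mu_{m_j})(t_j)+O(N^C2^{-M}\delta).
\end{multline*}
The second term is a Riemann sum in $t'$. Up to $O(\Delta'C^MN^C\delta)$, and apart from its sign, it equals
\[
\langle\Pi''\EE^\circ\Pi''(\varphi*I_Mu),I_1\check u\rangle .
\]
Remove $\Pi''$ by (\ref{band}). Remove $\varphi*$ by (\ref{phi}) and (\ref{tame}). Replace $I_Mu$ and $I_1\check u$ by $u(c)$ and $\check u(c)$, using (\ref{extrap}) and (\ref{tame}). The total error is at most
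\[
C^MN^C\big(\delta^2+\delta\,(3M/\lambda^2)^\ell\big).
\]
What remains is $\langle\EE^\circ u(c),\check u(c)\rangle$, which cancels the first term. By (\ref{scales}), this proves (\ref{goal}). \qed

\section{The proof of Theorems \ref{T1} and \ref{T2}.}

Fix $k_0$ so large that the preceding results hold for $k\geq k_0$. This fixes the metric. Let $(a,q)$ be an admissible pair. Put $L_{k_0}=L^0$, and let $\tilde L_{k_0}$ be the system (\ref{L}) with the potentials (\ref{hidden}) and $W=0$. The difference of their operators $\Lambda(c_{k_0})$ is a multiplier $s(E,m)$. We claim that
\begin{equation}\label{seed}
|s|\leq\delta_{k_0}e^{-\rho^{1/4}}\quad\mbox{if $\tau/R$ is small.}
\end{equation}
In the proof of this claim the constants may depend on $k_0,a,q$, but not on $\tau,R$.

Let $p=p_{k_0-1}$, so that $\Lambda^0(1)=ip$. By (\ref{glue2}), $|s|\leq C\rho^C|\tilde\Lambda(1)-ip|$. The difference of the two operators is $O(\tau\rho)$ on each mode and is supported in $r\geq R$. Also $\Im p\geq1/(2\rho)$. So (\ref{green}) gives
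\begin{equation}\label{far}
|s|\leq C\tau\rho^Ce^{-(R-1)/(2\rho)}\leq C\rho^{C+1}\tau/R .
\end{equation}

Now let $\rho$ be large, and take $k=k_0-1$ in the definition of closed and open modes. For closed modes, Lemma \ref{closed} gives $|s|\leq Ce^{-\gamma\rho}$. For open modes, the function $Q=z-b(1)(m-a_*)^2-q_*$ satisfies $\Re Q\geq\gamma\rho^2$ on $r\geq1$. Lemma \ref{WKB} applies with $d$ the integer part of $\gamma\rho^{1/3}$ and $\Theta=Cd^2$. In both cases $|s|\leq Ce^{-\gamma\rho^{1/3}}$.

Hence (\ref{seed}) holds for $\rho\geq\rho_1$, with $\rho_1$ independent of $\tau$ and $R$. For $\rho\leq\rho_1$ it follows from (\ref{far}) when $\tau/R$ is small.

By (\ref{seed}), $L_{k_0}$ and $\tilde L_{k_0}$ are $k_0$-close systems of class $k_0$. Apply Propositions \ref{step} and \ref{high} repeatedly, always with choice a) or always with choice b). We obtain, for every $k$, systems $L_k,\tilde L_k$ that are of class $k$ and $k$-close, with
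\[
L_{k+1}=L_k+Z_k,\qquad\tilde L_{k+1}=\tilde L_k+\tilde Z_k .
\]
By (\ref{size}) and (\ref{scales}), the series
\[
W=\sum_{k\geq k_0}Z_k,\qquad\tilde W=\sum_{k\geq k_0}\tilde Z_k
\]
converge in $C^\infty$. Their sums are supported in $[-3,T+3]\times[0,1]\times\T$. They lie in any prescribed neighborhood of zero if $k_0$ is large, independently of $(a,q)$.

Let $f(t,\theta)$ and $\check f(-t,\theta)$ be smooth with compact support in $0<t<T+1$. Let $\tilde u_k$ and $\check u_k$ be the corresponding solutions on $r>-1$, for $\tilde L_k$ and for the transpose of $L_k$. By (\ref{glue2}), causality and (\ref{apriori}),
\[
\langle(\tilde\Lambda_k(-1)-\Lambda_k(-1))f,\check f\rangle=\langle\EE_k^\circ\tilde u_k(c_k),\check u_k(c_k)\rangle=O(\delta_k).
\]
The potentials converge uniformly, so (\ref{green}) allows us to pass to the limit on the left. Thus $L^0+W$ and $\tilde L_{k_0}+\tilde W$ have the same D-to-N operator on $(0,T)\times\partial\Omega$.

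With choice a), both $W$ and $\tilde W$ are real, and $W=2\sum\Re X_k$ does not depend on $a,q,\tau,R$; here $X_k$ is the function $X$ of the $k$-th stage. We take $V_0=W$ and $W_1=\tilde W$. With choice b), $W=0$, and we take $W_2=\tilde W$. This proves Theorem \ref{T2}, and with it Theorem \ref{T1}. \qed

\medskip
{\bf Remark 5.1.} The construction uses the infinite end, along which fast waves leave without returning. It also uses the steps and wells of $b$, and the potentials depend on $T$. We make no claim about compact manifolds or the flat metric, and the Euclidean setting of [E] is not covered.

\section{Gauge equivalence and the Aharonov-Bohm effect.}

The non-uniqueness above is not due to a gauge transformation. A gauge transformation that preserves $A=0$ depends only on $t$, so it changes $V$ by a function of $t$. Since $V_1-V_2$ vanishes near $\partial\Omega$ but not identically, the potentials of Theorem \ref{T1} are not gauge equivalent. Their electric fields are different.

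As explained in [E], a gauge equivalence class is described by the phase factors $\exp i\oint(V\,dt-A)$ of closed paths. Given $\alpha\in\R$, apply Theorem \ref{T2} with $q=0$, $a(1)=\alpha/2\pi$, $\tau=1$ and $R$ large. In the region $r>R+1$, both $(A_*,W_1)$ and $(0,V_0)$ have zero electric and magnetic fields. On a $\theta$-circle in that region their phase factors are $e^{-i\alpha}$ and $1$. If $\alpha\notin2\pi\Z$, an Aharonov-Bohm experiment performed there distinguishes them, but no measurement on $(0,T)\times\partial\Omega$ does.

The metric and $V_0$ do not depend on $\alpha$. Hence the single operator $\Lambda_{0,V_0}$ is produced by smooth real potentials with every value of the flux.

\begin{thebibliography}{DEHKN}

\bibitem[B]{B} M. I. Belishev, Boundary control in reconstruction of manifolds and metrics (the BC method), Inverse Problems 13 (1997), R1--R45.

\bibitem[CJLT]{CJLT} L. Chen, Y. Jiang, H. Liu, L. Tao, Determining Schr\"odinger potentials on Riemannian manifolds, arXiv:2609.18711.

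\bibitem[DEHKN]{DEHKN} T. Daud\'e, A. Enciso, B. Helffer, N. Kamran, F. Nicoleau, A sharp regularity threshold for uniqueness in Riemannian Calder\'on-type problems, arXiv:2605.21705.

\bibitem[DT]{DT} P. Deift, E. Trubowitz, Inverse scattering on the line, Comm. Pure Appl. Math. 32 (1979), 121--251.

\bibitem[E]{E} G. Eskin, Inverse problems for the Schr\"odinger equations with time-dependent electromagnetic potentials and the Aharonov-Bohm effect, J. Math. Phys. 49 (2008), 022105.

\bibitem[FLL]{FLL} S. Filippas, C. Laurent, M. L\'eautaud, Unique continuation for Schr\"odinger operators with partially Gevrey coefficients, arXiv:2401.14820.

\bibitem[GLU]{GLU} A. Greenleaf, M. Lassas, G. Uhlmann, The Calder\'on problem for conormal potentials, I: Global uniqueness and reconstruction, arXiv:math/0112130.

\bibitem[HAL]{HAL} S. Horsley, M. Artoni, G. La Rocca, Spatial Kramers-Kronig relations and the reflection of waves, Nature Photonics 9 (2015), 436--439.

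\bibitem[IKL]{IKL} H. Isozaki, Y. Kurylev, M. Lassas, Forward and inverse scattering on manifolds with asymptotically cylindrical ends, arXiv:0905.1571.

\bibitem[J]{J} Q. Jia, Determining potentials from the scattering map of the time-dependent Schr\"odinger equation, arXiv:2606.26581.

\bibitem[KKL]{KKL} A. Katchalov, Y. Kurylev, M. Lassas, Inverse Boundary Spectral Problems, Chapman \& Hall/CRC, 2001.

\bibitem[KS]{KS} Y. Kian, E. Soccorsi, H\"older stably determining the time-dependent electromagnetic potential of the Schr\"odinger equation, arXiv:1705.01322.

\bibitem[KT]{KT} Y. Kian, A. Tetlow, H\"older stable recovery of time-dependent electromagnetic potentials appearing in a dynamical anisotropic Schr\"odinger equation, arXiv:1901.09728.

\bibitem[LZ]{LZ} R. Lascar, C. Zuily, Unicit\'e et non unicit\'e du probl\`eme de Cauchy pour une classe d'op\'erateurs diff\'erentiels \`a caract\'eristiques doubles, Duke Math. J. 49 (1982), 137--162.

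\bibitem[N]{N} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954), 383--396.

\bibitem[O]{O} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint (2026), github.com/openai/math.

\bibitem[OS]{OS} L. Oksanen, M. Sarkkinen, Counterexamples to the Lorentzian Calder\'on problem, arXiv:2604.20320.

\end{thebibliography}

\end{document}
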